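\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1.}\ }
\newcommand{\epf}{{\hfill$\square$\vskip 2mm}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\begin{center}
{\Large\bf A direct proof of the log canonical threshold test}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip1cm

\begin{abstract}\noindent
We derive Rashkovskii's bounds for the log canonical threshold, and his description of the extremal functions, from one separating hyperplane. Neither the strong openness theorem nor the Demailly--Pham inequality is used.
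\end{abstract}

\section{Introduction and statement of results}

For a plurisubharmonic function $u\not\equiv-\infty$ defined near $0\in\C^n$, the {\it log canonical threshold} $c_u(z)$ is the supremum of the numbers $c>0$ for which $e^{-2cu}$ is integrable near $z$. We compare it with the Lelong numbers $e_k(u,z)$ of the currents $(dd^cu)^k$, normalized by $(dd^c\log|z|)^n=\delta_0$. The point $z$ is omitted from the notation when $z=0$, and $e_0(u)=1$. Put
$$E_k(u)=\sum_{j=1}^k\frac{e_{j-1}(u)}{e_j(u)},\qquad F_k(u)=k\,e_k(u)^{-1/k}.$$

The bound $c_u\ge F_1(u)$ goes back to Skoda \cite{Sk}. For isolated singularities, $c_u\ge F_n(u)$ was proved by de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM} for ideals and by Demailly \cite{D2} for functions. Demailly and Pham \cite{DP} improved it to $c_u\ge E_n(u)$. Rashkovskii obtained the bounds with intermediate indices and settled the equality $c_u=F_n(u)$ \cite{R2,R3}. The equality $c_u=F_1(u)$ was treated in \cite{BM,FJ} for $n=2$ and by Guan and Zhou \cite{GZ2} for all $n$.

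The main theorem of \cite{R4} covers all the indices. For $1<l\le n$, write $u\in\E_l$ if $u$ is locally bounded outside a closed set of zero $2(n-l+1)$-dimensional Hausdorff measure. The class $\E_1$ consists of all plurisubharmonic germs.

\begin{theo}\label{theo1} {\rm \cite{R4}} Suppose that $u\in\E_l$ and $e_1(u)>0$, and let $1\le k\le l$. Then
\begin{enumerate}
\item[(i)] $c_u\ge E_k(u)$;
\item[(ii)] $c_u\ge F_k(u)$;
\item[(iii)] equality in (ii) forces $k=l$, and in that case the set $A=\{z:\ c_u(z)\le c_u\}$ is, near $0$, a complex manifold of codimension $l$ that coincides with $\{z:\ e_l(u,z)\ge e_l(u)\}$.
\end{enumerate}
\end{theo}

The proof in \cite{R4} has two deep ingredients. The first is a regularization from \cite{GZ2}, which depends on the strong openness theorem \cite{GZ1}. The second is the Demailly--Pham inequality, transferred to non-isolated singularities by slicing \cite{R3}. In \cite{DP}, that inequality is reduced to the multi-circled case by approximation and by degeneration of ideals to monomial ones. Recently Baily \cite{Ba} gave an inductive proof of it for ideals, starting from a divisorial valuation that computes the threshold, and Pham \cite{P2} sharpened it. Both authors also describe its equality case. For a related study of sets like $A$ by the restriction formula, see \cite{G}.

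\medskip

Our proof needs neither ingredient. H\"older's inequality and a separating hyperplane give numbers $w_1,\ldots,w_n\ge0$, and a count of monomials shows that
\begin{equation}\label{weights}
w_1+\ldots+w_n=c_u,\qquad e_k(u)\,w_1\cdots w_k\ge 1\quad (1\le k\le l).
\end{equation}
The model is $u=\max_{j\le l}w_j^{-1}\log|z_j|$ with $w_1\ge\ldots\ge w_l>0$ and $w_j=0$ for $j>l$. Assertions (i) and (ii) follow from (\ref{weights}), so the Demailly--Pham bound is a consequence of the argument. In the case of equality, $w_j=0$ for all $j>l$. This determines the dimension of $A$, a step for which \cite{R4} relies on strong openness.

The use of initial monomials and of a supporting hyperplane comes from \cite{dFEM,DP}. The convex set below is a variant of a local Newton--Okounkov body \cite{KK}, and initial monomials of multiplier ideals occur in \cite{P1}. The simplification is that we separate once, for all the multiplier ideals of $u$ together. No ideal is degenerated, $u$ is not regularized, and the same vector $w$ serves for the bounds and for the equality case. Once the dimension of $A$ is known, its smoothness follows from Siu's theorem, as in \cite{R4}.

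\medskip

For completeness we also deduce the two other theorems of \cite{R4}. They describe the functions with
\begin{equation}\label{eql} c_u=F_l(u).\end{equation}
Let $D$ be a bounded neighborhood of $0$. Call a plurisubharmonic function $\phi\le0$ on $D$ a {\it competitor} for $u$ if $\phi\le u+O(1)$ near $0$. The {\it greenification} $g_u$ is the regularized supremum of the competitors \cite{R1}. Set $u_N=\max\{u,N\log|z|\}$ and $\tilde g_u=\lim_{N\to\infty}g_{u_N}$.

\begin{theo}\label{theo2} {\rm \cite{R4}} Let $u\in\E_l$ satisfy (\ref{eql}), and put $a=e_1(u)$. Then $e_k(u)=a^k$ for $1\le k\le l$. There are local coordinates $(z',z'')\in\C^l\times\C^{n-l}$ in which $u\le a\log|z'|+O(1)$ and
$$g_{u_N}=\max\{a\log|z'|,N\log|z''|\}+O(1)\quad\text{for every } N\ge a.$$
\end{theo}

\begin{theo}\label{theo3} {\rm \cite{R4}} Let $u\in\E_l$, put $a=e_1(u)$, and take the greenifications in a sufficiently small neighborhood of $0$. Assume that $\tilde g_u=g_u$, or that $u=\gamma\log|F|+O(1)$ with $\gamma>0$ and a holomorphic mapping $F$ vanishing at $0$. Then (\ref{eql}) is equivalent to $g_u=a\log|z'|+O(1)$ in some local coordinates $(z',z'')\in\C^l\times\C^{n-l}$. In the second case, (\ref{eql}) also implies $u=a\log|z'|+O(1)$.
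\end{theo}

\section{Proofs}

We write $\nu(T,z)$ for the Lelong number of a closed positive current $T$, and $\nu(T)=\nu(T,0)$. The maximal ideal of $\cO_0$ is $\m$, and $|I|$ is the norm of a finite system of generators of an ideal $I$. The multiplier ideal $\cJ(mu)\subset\cO_0$ consists of the germs $f$ with $|f|^2e^{-2mu}$ integrable near $0$. The following classical facts will be used.

\begin{enumerate}
\item[(A)] For $v_1,\ldots,v_k\in\E_l$ and $k\le l$, the usual induction defines a closed positive current $dd^cv_1\wedge\ldots\wedge dd^cv_k$. It is symmetric, additive in each $v_j$, and continuous along decreasing sequences with limits in $\E_l$ \cite{FS}.

\item[(B)] The number $\nu(T,z)$ does not depend on the coordinates and is upper semicontinuous in $T$ and in $z$. For $b>0$ the set $\{\nu(T,\cdot)\ge b\}$ is analytic. If it contains an analytic set $Z$ of pure dimension $p$, and $T$ has bidimension $(p,p)$, then $T\ge b[Z]$. At a point $z\in Z$, the number $\nu([Z],z)$ is a positive integer, equal to $1$ only if $z$ is regular. See \cite{Siu,D1}.

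\item[(C)] If $\varphi$ is plurisubharmonic and $e^{-2\varphi}$ is integrable near $0$ on a hyperplane through $0$, then it is integrable near $0$ in the ambient space (Ohsawa--Takegoshi). Also, $c_u>0$ (Skoda) and $mu\le\log|\cJ(mu)|+O(1)$ (Demailly). The points near which $e^{-2mu}$ is not integrable form an analytic set $Z_m$, whose germ at $0$ is the zero set of $\cJ(mu)$ (Nadel). See \cite{DK}.

\item[(D)] If $J$ is an $\m$-primary ideal, then for almost every $k$-dimensional linear subspace $H$, with local ring $\cO_H$ at $0$,
$$\lim_{p\to\infty}k!\,p^{-k}\dim\cO_H/J^p\cO_H=e_k(\log|J|).$$
Both sides equal the $k$-th mixed multiplicity of $J$ and $\m$: the left one by \cite[\S17.4]{HS}, the right one by \cite{D2} and polarization.
\end{enumerate}

Demailly's comparison theorem \cite{D1} holds in $\E_l$ with its usual proof. Let $S$ be a product as in (A) with fewer than $l$ factors, and let $\varphi,\psi\in\E_l$. Then
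\begin{equation}\label{comp}
\varphi\le\psi+O(1)\quad\Longrightarrow\quad \nu(dd^c\psi\wedge S)\le\nu(dd^c\varphi\wedge S).
\end{equation}
Indeed, $\max\{\psi-j,\varphi+\epsilon\log|z|\}$ equals $\psi-j$ near $0$ and decreases to $\varphi+\epsilon\log|z|$ as $j\to\infty$. By (A) and (B), $\nu(dd^c\psi\wedge S)\le\nu(dd^c\varphi\wedge S)+\epsilon\nu(S)$, and we let $\epsilon\to0$. Changing one factor at a time, we also get $e_k(\psi)\le e_k(\varphi)$ for $k\le l$.

\medskip

Order the multi-indices by declaring $\alpha\prec\beta$ if $\alpha_j<\beta_j$ for the {\it last} $j$ at which they differ. This is a well-ordering of $\N^n$, where $\N=\{0,1,\ldots\}$. For $0\ne f\in\cO_0$, let $\ini f$ be the least exponent in the Taylor series of $f$. Then $\ini(fg)=\ini f+\ini g$. Put $H_k=\{z_{k+1}=\ldots=z_n=0\}$. The elements of $\N^k\times\{0\}$ precede all the others, so
\begin{equation}\label{restr}
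\ini f=\ini(f|_{H_k})\quad\text{whenever } f|_{H_k}\ne0.
\end{equation}

The first lemma is a well-known instance of the semicontinuity of thresholds.

\begin{lem}\label{mono} Let $\alpha=\ini f$. If $s>0$ and $s\alpha_j<1$ for all $j$, then $|f|^{-2s}$ is integrable near $0$.
\end{lem}

\pf{Proof} Take an integer $M>\max\alpha_j$ and put $\rho_j=M^j$. Then $\langle\rho,\beta\rangle>\langle\rho,\alpha\rangle$ for all $\beta\succ\alpha$. Hence
$$G(z,\tau)=\tau^{-\langle\rho,\alpha\rangle}f(\tau^{\rho_1}z_1,\ldots,\tau^{\rho_n}z_n)$$
is holomorphic near $0\in\C^{n+1}$, and $G(z,0)$ is a nonzero constant times $z^\alpha$. By (C), $|G|^{-2s}$ is integrable near $0$. By Fubini's theorem, so is $|G(\cdot,\tau)|^{-2s}$ for some $\tau\ne0$. A linear change of variables gives the claim.
\epf

\begin{lem}\label{sep} Let $c_u<\infty$. In any coordinates, there are $w_1,\ldots,w_n\ge0$ with sum $c_u$ such that
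\begin{equation}\label{key}
\langle w,\ini f\rangle\ge p\,(m-c_u)
\end{equation}
for all real $m>0$, all integers $p\ge1$ and all nonzero $f\in\cJ(mu)^p$.
\end{lem}

\pf{Proof} Consider the triples $(f,t,m)$, with $0\neq f\in\cO_0$, $t>0$ rational and $m>0$, for which $|f|^{2t}e^{-2mu}$ is integrable near $0$. Let $K\subset\R^n$ be the set of the corresponding points
$$x=\frac{t\ini f+(1,\ldots,1)}{m}.$$
It is nonempty because $c_u>0$.

The closure of $K$ is convex. Indeed, take two triples and a rational $\lambda\in(0,1)$. Write $|f_1|^{\lambda t_1}|f_2|^{(1-\lambda)t_2}=|f|^t$, where $f$ is a product of powers of $f_1$ and $f_2$, and put $m=\lambda m_1+(1-\lambda)m_2$. By H\"older's inequality, $(f,t,m)$ is again one of our triples. Its point is $(\lambda m_1x^{(1)}+(1-\lambda)m_2x^{(2)})/m$, and such points are dense in the segment $[x^{(1)},x^{(2)}]$.

Next, every $x\in K$ satisfies $\max x_j\ge1/c_u$. To see this, take $b>t\max_j(\ini f)_j$ and write
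$$e^{-2mu/(1+b)}=\left(|f|^{2t}e^{-2mu}\right)^{1/(1+b)}\left(|f|^{-2t/b}\right)^{b/(1+b)}.$$
By Lemma~\ref{mono} and H\"older's inequality, this function is integrable near $0$. Thus $m/(1+b)\le c_u$, and we let $1+b$ decrease to $m\max x_j$.

So $\overline K$ misses the open convex set $Q=\{y\in\R^n:\ \max y_j<1/c_u\}$, and there is $w\ne0$ with $\inf_K\langle w,\cdot\rangle\ge\sup_Q\langle w,\cdot\rangle$. The supremum is finite, so all $w_j\ge0$. We normalize $\sum w_j=c_u$, which makes the supremum equal to $1$. Then $t\langle w,\ini f\rangle+c_u\ge m$ for every triple. If $f\in\cJ(mu)^p$, then $|f|^{1/p}\le C|\cJ(mu)|$, so we may take $t=1/p$.
\epf

Now let $u\in\E_l$ and $c_u<\infty$. The sets $Z_m$ have codimension at least $l$ at $0$: for $l>1$ they lie in the unbounded locus of $u$, and for $l=1$ we use $\cJ(mu)\ne0$. Call linear coordinates {\it generic} if, for all integers $m>c_u$, $N\ge1$ and $1\le k\le l$, the origin is isolated in $Z_m\cap H_l$ and (D) holds for $J=\cJ(mu)+\m^N$ and $H=H_k$. Each of these countably many conditions holds for almost all choices of coordinates, so generic coordinates exist.

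\begin{lem}\label{count} In generic coordinates, the vector $w$ of Lemma~\ref{sep} satisfies (\ref{weights}). In particular, $w_k>0$ and $e_k(u)>0$ for $k\le l$.
\end{lem}

\pf{Proof} Fix an integer $m>c_u$, and put $I=\cJ(mu)$ and $H=H_k$. By the Nullstellensatz, $I\cO_H=J\cO_H$, where $J=I+\m^N$ and $N$ is large. The monomials $z^\alpha$ with
$$\alpha\in\N^k\times\{0\},\qquad\langle w,\alpha\rangle<p\,(m-c_u)$$
are linearly independent in $\cO_H/I^p\cO_H$. Otherwise a nontrivial combination of them would equal $f|_H$ for some $f\in I^p$, and (\ref{restr}) would contradict (\ref{key}). The quotient has finite dimension, so $w_1,\ldots,w_k>0$.

The cubes $\alpha+[0,1)^k$ cover the simplex $\{x\in[0,\infty)^k:\ \sum w_jx_j<p(m-c_u)\}$. Therefore
$$\dim\cO_H/J^p\cO_H\ge\frac{p^k(m-c_u)^k}{k!\,w_1\cdots w_k}.$$
By (C), $mu\le\log|J|+O(1)$. Hence (D) and (\ref{comp}) give
$$\frac{(m-c_u)^k}{w_1\cdots w_k}\le e_k(\log|J|)\le m^ke_k(u).$$
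Divide by $m^k$ and let $m\to\infty$.
\epf

For assertion (i), though not for (ii) or (iii), we need the log-convexity of the numbers $e_k$. For functions locally bounded outside $0$ it is a form of the Cauchy--Schwarz inequality \cite[Lemma~2.1]{DP}. We pass to $\E_l$ by an identity of B{\l}ocki \cite{Bl}, which is used in a similar way for the Cegrell class in \cite[\S2.3]{P2}.

\begin{lem}\label{conv} If $u\in\E_l$ and $1\le k<l$, then $e_k(u)^2\le e_{k-1}(u)\,e_{k+1}(u)$.
\end{lem}

\pf{Proof} For bounded plurisubharmonic $\varphi,\psi$ and $h=\max\{\varphi,\psi\}$, B{\l}ocki's identity reads $dd^c(\varphi-h)\wedge dd^c(\psi-h)=0$. It implies
$$\left[(dd^c\varphi)^k-(dd^ch)^k\right]\wedge dd^c(\psi-h)=0.$$
By (A), this remains true for $\varphi=u$, $\psi=N\log|z|$ and $h=u_N$. Taking Lelong numbers and using (\ref{comp}), we get
$$0\le N\left[e_k(u)-e_k(u_N)\right]\le\nu\left((dd^cu)^k\wedge dd^cu_N\right)\le e_{k+1}(u).$$
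So $e_k(u_N)\to e_k(u)$ as $N\to\infty$. Since $u_N$ is locally bounded outside $0$, we have $e_k(u_N)^2\le e_{k-1}(u_N)e_{k+1}(u_N)\le e_{k-1}(u)e_{k+1}(u)$.
\epf

\pf{Proof of Theorem~\ref{theo1}} From $u\le e_1(u)\log|z|+O(1)$ we get $c_u<\infty$. Take generic coordinates and the vector $w$ of Lemma~\ref{sep}.

(i) By Lemma~\ref{conv}, the numbers $b_j=e_{j-1}(u)/e_j(u)$ satisfy $b_1\ge\ldots\ge b_l$. By (\ref{weights}), $s_k:=\sum_{j\le k}\log(w_j/b_j)\ge0$ for $k\le l$. With $b_{l+1}=0$, summation by parts gives
$$c_u-E_l(u)\ge\sum_{j\le l}(w_j-b_j)\ge\sum_{j\le l}b_j\log\frac{w_j}{b_j}=\sum_{j\le l}(b_j-b_{j+1})s_j\ge0.$$
It remains to note that $E_l(u)\ge E_k(u)$.

(ii) By (\ref{weights}),
\begin{equation}\label{amgm}
c_u\ge w_1+\ldots+w_k\ge k\,(w_1\cdots w_k)^{1/k}\ge F_k(u).
\end{equation}
This argument applies at every point where the threshold is finite.

(iii) Equality in (\ref{amgm}) gives $w_j=0$ for all $j>k$. As $w_l>0$, we have $k=l$.

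The analytic sets $Z_c$ decrease to $A$ as $c$ decreases to $c_u$. A decreasing sequence of analytic subsets of a fixed domain is locally stationary, so $A=Z_c$ near $0$ for some $c>c_u$. We claim that $\dim_0A=n-l$. The origin is isolated in $A\cap H_l$, so the projection to the variables $z_{l+1},\ldots,z_n$ is finite on the germ of $A$. If $\dim_0A<n-l$, its image is a proper analytic germ, and some nonzero $f(z_{l+1},\ldots,z_n)$ vanishes on $A$. Replacing $f$ by a power, we may assume $f\in\cJ(cu)$. But $\langle w,\ini f\rangle=0<c-c_u$, contrary to (\ref{key}). This proves the claim.

Let $A'$ be the union of the $(n-l)$-dimensional components of the germ of $A$. Put $T=(dd^cu)^l$ and $e=e_l(u)$. For $z\in A$, (ii) gives
$$l\,\nu(T,z)^{-1/l}\le c_u(z)\le c_u=l\,e^{-1/l},$$
so $\nu(T,z)\ge e$. By (B), the current $R=T-e[A']$ is positive. Since $\nu(R)=e-e\,\nu([A'])$, we must have $\nu([A'])=1$ and $\nu(R)=0$. Thus, near $0$, the set $A'$ is smooth and $\nu(R,\cdot)<e$. There we have
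$$A'\subset A\subset\{z:\ \nu(T,z)\ge e\}\subset A',$$
which proves (iii).
\epf

\pf{Proof of Theorem~\ref{theo2}} Suppose first that $a>0$. By (i) and (\ref{eql}), the arithmetic and geometric means of $b_1,\ldots,b_l$ agree. So these numbers are equal, that is, $e_k(u)=a^k$.

Choose coordinates with $A=\{z'=0\}$, scaled so that all the above holds near the closure of $P=\{|z'|<1,\ |z''|<1\}$. The analytic sets $\{\nu(R,\cdot)\ge1/j\}$ miss $0$, so $\nu(R,z)=0$ for almost all $z\in A\cap P$. At such a point $e_l(u,z)=a^l$ and $c_u(z)\le l/a$. Hence equality holds in (ii) at $z$, and the previous paragraph gives $e_1(u,z)=a$. By semicontinuity, $e_1(u,\cdot)\ge a$ on $A\cap P$. The Schwarz lemma in $z'$ now yields $u\le a\log|z'|+\sup_Pu$ on $P$.

If $a=0$, then $c_u=\infty$ by Lemma~\ref{count}, and (\ref{eql}) means $e_l(u)=0$. By Lemma~\ref{conv}, $e_k(u)=0$ for $1\le k\le l$. In this case we take any suitably scaled coordinates and read $a\log|z'|$ as $0$.

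Let $v=\max\{a\log|z'|,N\log|z''|\}$, and let $g$ be the greenification of $u_N$ in $P$. We show that $g=v$ by the standard domination argument. The function $v$ is maximal outside $0$ and vanishes on $\partial P$, and $u_N\le v+O(1)$. So every competitor is at most $(1-\epsilon)v$ for $0<\epsilon<1$, whence $g\le v$.

Both $N\log\max\{|z'|,|z''|\}$ and $u_N-\sup_Pu_N$ are competitors. In particular, $g$ is locally bounded outside $0$ and tends to $0$ at $\partial P$. Balayage in balls away from $0$ preserves competitors, so $(dd^cg)^n=0$ outside $0$ \cite{BT}. By (\ref{comp}),
$$\int_P(dd^cg)^n=e_n(g)\le e_n(u_N)\le N^{n-l}e_l(u_N)\le N^{n-l}a^l=e_n(v).$$
The function $h=\max\{g,v+\epsilon(|z|^2-3)\}$ equals $g$ near $\partial P$ and $v+O(1)$ near $0$. The set $U=\{h>g\}\setminus\{0\}$ is open, and Stokes' theorem gives
$$e_n(v)\ge\int_P(dd^cg)^n=\int_P(dd^ch)^n\ge e_n(v)+\epsilon^n\int_U(dd^c|z|^2)^n.$$
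So $U$ is empty for every $\epsilon>0$, and $g=v$.

Finally, a change of the domain alters $g_{u_N}$ only by $O(1)$. Indeed, suppose two domains contain $\{|z|\le r\}$ and lie in $\{|z|<r'\}$. If $\phi$ is a competitor on one of them, then $\max\{\phi+N\log(r/r'),N\log(|z|/r')\}$, continued by $N\log(|z|/r')$ for $|z|\ge r$, is a competitor on the other.
\epf

\pf{Proof of Theorem~\ref{theo3}} Assume (\ref{eql}), and let $rP\subset D\subset P$. The previous proof, applied to $P$ and $rP$, gives $v(z)\le g_{u_N}(z)\le v(z/r)$ on $rP$. Letting $N\to\infty$, we get $\tilde g_u=a\log|z'|+O(1)$. This is the required relation if $\tilde g_u=g_u$.

If $u=\gamma\log|F|+O(1)$, then $s=a/\gamma$ is the order of $F$ at $0$, and $|F|\le C|z'|^s$ by Theorem~\ref{theo2}. Hence $F=F_0(z')+O(|z|\,|z'|^s)$ with $F_0$ homogeneous of degree $s$. A function $\gamma\log|G|$ with $G$ holomorphic differs from its greenification by $O(1)$ \cite[Prop.~5.1]{RS}. Taking $G=(F,z_1^{2s},\ldots,z_n^{2s})$, we get $u_{2a}=g_{u_{2a}}+O(1)$. On $\{z''=0\}$, Theorem~\ref{theo2} then gives
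$$\max\{|F(z',0)|,|z'|^{2s}\}\ge\delta|z'|^s$$
for some $\delta>0$ and all small $z'$. So $F_0$ vanishes only at $0$, and $u=a\log|z'|+O(1)$. The same is true of $g_u$, since $u-\sup_Du\le g_u\le\tilde g_u$.

Conversely, let $g_u=a\log|z'|+O(1)$. Then $c_u\le c_{g_u}=l/a$ and $e_l(g_u)=a^l$. In view of (\ref{amgm}), it suffices to show that $e_l(u)\le e_l(g_u)$. By Choquet's lemma and \cite{BT}, some competitors $\phi_j\ge u-\sup_Du$ increase to $g_u$ outside a pluripolar set.

A product $S$ of $l-1$ factors as in (A) does not charge pluripolar sets. This is clear for $l=1$. For $l>1$ it holds where the potentials are locally bounded \cite{BT}. The remaining set has zero $2(n-l+1)$-dimensional measure, so it carries no mass, because the mass of $S$ in a ball of radius $r$ is $O(r^{2(n-l+1)})$ locally uniformly. Thus $\phi_jS\to g_uS$ by dominated convergence. By (\ref{comp}) and (B),
$$\nu(dd^cu\wedge S)\le\limsup_{j\to\infty}\nu(dd^c\phi_j\wedge S)\le\nu(dd^cg_u\wedge S).$$
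Replacing the factors $dd^cu$ by $dd^cg_u$ one at a time, we obtain $e_l(u)\le e_l(g_u)$.
\epf

\end{document}
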